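\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\df}{\operatorname{def}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
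\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Holomorphic realizations and natural boundaries]{Holomorphic realizations and natural boundaries of elliptic operators with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holomorphic families of closed realizations of an elliptic operator with conical singularities whose coefficients depend holomorphically on a point of a Riemann surface. The dimension and the order are arbitrary, systems are allowed, and resolvent sets may be empty. Such a family exists if and only if no indicial root can be continued from one side of the critical strip to the other. The families then correspond to holomorphic maps into the Grassmannian of $\C^N$, where $N$ counts the roots that never leave the strip.

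This determines the maximal domains of holomorphy of Bessel, Whittaker, Aharonov--Bohm and many-center Dirac--Coulomb operators. In particular, the line $\Re m=-1$ is a natural boundary for the Bessel operators $H_m$, which settles a problem of Bruneau, Derezi\'nski and Georgescu. For perturbations without an expansion at the singular point we show that essentially any domain of holomorphy can occur, answering a question of Derezi\'nski and Faupin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Holomorphic realizations of differential operators}

A differential expression whose coefficients are holomorphic in a parameter need not give rise to a holomorphic family of closed operators. Following Rellich and Kato \cite{K}, a function $z\mapsto T_z$ with values in closed operators is called holomorphic if locally there are bounded operators $W_z$, mapping a fixed space bijectively onto $\Dom T_z$, such that $W_z$ and $T_zW_z$ are holomorphic functions with values in bounded operators.

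The standard illustration is the Bessel operator
\begin{equation}\label{bessel}
-\partial_r^2+\Big(m^2-\frac14\Big)\frac1{r^2}\qquad\text{on }L^2(]0,\infty[).
\end{equation}
For $\Re m\geq1$ it has only one closed realization. Bruneau, Derezi\'nski and Georgescu \cite{BDG} continued this realization to a holomorphic family $H_m$ on $\{\Re m>-1\}$, and asked whether one can go further. A continuation could pass through operators with empty resolvent set, so the explicit formula for the resolvent does not decide the matter. The question is one of the motivations of the theory of Derezi\'nski and Wrochna \cite{DW}.

Behind it lies a general problem. Given a holomorphic family $L_z$ of singular differential expressions, can the boundary conditions be chosen holomorphically? In how many ways? How far can a given choice be continued? We solve this problem for elliptic operators with conical singularities.

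In the whole paper $\Theta$ is a connected non-compact Riemann surface. Besides open subsets of $\C$, this covers multivalued continuations.

\begin{definition}
A \emph{holomorphic realization} of $L_z$ on $\Theta$ is a holomorphic function $\Theta\ni z\mapsto T_z$ with values in closed operators such that $L_z^{\min}\subset T_z\subset L_z^{\max}$ for all $z$.
\end{definition}

Any holomorphic continuation of a holomorphic realization is again a realization (Prop.~\ref{incl}), so this notion is the right one for questions of continuation.

Near the singular points our operators have the form
\[
L_z=x^{-\mu}\big(p_z(x\partial_x)+x\,p_{1,z}(x\partial_x)+\dots+x^{\mu-1}p_{\mu-1,z}(x\partial_x)+O(x^\mu)\big).
\]
Here $\mu$ is the order, $x$ is the distance to the singular point, the radial measure is normalized to be $dx/x$, and $p_z(s)$, $p_{j,z}(s)$ are differential operators on the cross-section of the cone. The precise assumptions are in Def.~\ref{def-cone}. The numbers $s$ for which $p_z(s)$ is not invertible are the \emph{indicial roots}. They form an analytic curve
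\[
Z:=\{(z,s)\in\Theta\times\C\ :\ p_z(s)\text{ is not invertible}\},
\]
the \emph{indicial curve}. For a fixed $z$, the boundary conditions are governed by the roots in the \emph{critical strip} $0<\Re s<\mu$. An irreducible component of $Z$ consists of one root together with all its analytic continuations over $\Theta$.

\begin{definition}
An irreducible component of $Z$ is \emph{left} if it meets $\{\Re s\leq0\}$, and \emph{right} if it meets $\{\Re s\geq\mu\}$. It is \emph{crossing} if it is both left and right, and \emph{trapped} if it is neither.
\end{definition}

We say that a statement holds for \emph{generic} $z$ if it holds outside a countable subset of $\Theta$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Theta\ni z\mapsto L_z$ be a holomorphic family of elliptic cone operators.
\begin{enumerate}
\item $L_z$ has a holomorphic realization on $\Theta$ iff $Z$ has no crossing component.
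\item In this case there are a smallest holomorphic realization $T^-_z$ and a largest one $T_z^+$. The spaces $\Dom T_z^+/\Dom T_z^-$ form a trivial holomorphic vector bundle. Its rank $N$ is the number of roots on trapped components over a generic $z$, counted with multiplicity.
\item After a trivialization, $T_z\mapsto\Dom T_z/\Dom T_z^-$ is a bijection between holomorphic realizations and holomorphic maps $\Theta\to\Grass(\C^N)$.
\end{enumerate}
\end{theorem}

Thus a realization given near one point extends to $\Theta$ iff there is no crossing, the realization lies between $T^-_z$ and $T^+_z$, and finitely many scalar functions (the ratios of its Pl\"ucker coordinates) extend meromorphically.

For the realizations that are usually regarded as distinguished, the answer depends on the indicial roots alone. Call $\gamma\in\R$ \emph{noncritical} at $z$ if no indicial root has real part $\gamma$. Let $L_z^{[\gamma]}$ be the restriction of $L_z^{\max}$ to those $u$ for which $x^{-\gamma}u$ is square integrable. For $\gamma=\mu/2$ this is the familiar condition of finite potential energy. For $C\subset\Theta\times\C$ we write $C(z):=\{s:(z,s)\in C\}$.

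\begin{definition}
A \emph{splitting} of $Z$ is a partition of its irreducible components into two classes, with unions $Z_+$ and $Z_-$, such that $\Re s>0$ on $Z_+$ and $\Re s<\mu$ on $Z_-$.
\end{definition}

\begin{theorem}\label{cont}
Let $L_z$ be as in Thm.~\ref{main}, and let $\gamma\in\,]0,\mu[$ be noncritical at $z_0$. Then $z\mapsto L_z^{[\gamma]}$ is holomorphic near $z_0$. This germ extends to a holomorphic function on $\Theta$ with values in closed operators iff there is a splitting such that $\Re s>\gamma$ on $Z_+(z_0)$ and $\Re s<\gamma$ on $Z_-(z_0)$.
\end{theorem}

\subsection*{Examples}
The following consequences are derived in Sec.~\ref{sec-ex}.
\begin{enumerate}
\item For \eqref{bessel} we have $\mu=2$, and the roots are $1\pm m$. The family $H_m$ cannot be continued across any point of the line $\Re m=-1$. Moreover, on a connected open set that meets both lines $\Re m=\pm1$ no choice of boundary conditions is holomorphic. The same is true after adding a Coulomb potential.
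\item Consider the Dirac operator on $\R^3$ with the potential $-z\sum_j\lambda_j|y-y_j|^{-1}$. It can be continued from $z=0$, on any sheet, exactly as long as all the functions $\sqrt{k^2-z^2\lambda_j^2}$, $k=1,2,\dots$, can be continued with real part $>-\frac12$.
\item Consider the Aharonov--Bohm operator with complex flux $z\in\Theta\subset\C$. It has a holomorphic realization iff the interval $\Re\Theta$ contains at most two integers. If it contains exactly two, the realization is unique.
\item An entire family of elliptic cone operators has an entire realization iff its indicial roots do not depend on the parameter.
\end{enumerate}

\subsection*{Further results and structure of the paper}
Sec.~\ref{sec-h} concerns arbitrary operators on a Hilbert space. Suppose that $\Dom L_z^{\max}/\Dom L_z^{\min}$ is finite dimensional for a single value of $z$. We show that the holomorphic realizations, if there are any, include a smallest and a largest one (Thm.~\ref{extremal}). In particular, essential self-adjointness at one point implies that there is at most one holomorphic realization.

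Sec.~\ref{sec-c} introduces cone operators and their weighted realizations. Thms.~\ref{main} and \ref{cont} are proved in Sec.~\ref{sec-g}. The idea is to regard the Mellin transform of a holomorphic family of vectors from $\Dom T_z$ as a meromorphic function of the two variables $(z,s)$. Its polar set is a curve, and Thm.~\ref{extremal} controls this curve at both edges of the critical strip. This produces a splitting. Conversely, each splitting defines a realization for generic $z$, and its singularities in $z$ turn out to be removable. Sec.~\ref{sec-ex} contains the examples.

Adding a bounded holomorphic function does not affect holomorphy \cite[Sec.~5]{DW}, so our results are stable under bounded perturbations. In Sec.~\ref{sec-r} we show that they fail completely for slightly more singular ones.

\begin{theorem}\label{rough}
Let $0\leq\varepsilon<2$, and let $\Omega$ be any connected open set with
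\[
\{\Re m\geq-\varepsilon/2\}\subset\Omega\subset\{\Re m>-1\}.
\]
There exists $Q\in C^\infty(]0,\infty[)$, vanishing for $r\geq1$, with $Q(r)=O(r^{\varepsilon-2}|\log r|^{-j})$ as $r\to0$ for every $j$, and with the following property. The unique closed realization of
\begin{equation}\label{pert}
L_m=-\partial_r^2+\Big(m^2-\frac14\Big)\frac1{r^2}+Q(r),\qquad\Re m>1,
\end{equation}
extends holomorphically to $\Omega$, and cannot be continued across any point of $\partial\Omega$. If $\Omega$ is symmetric with respect to the real axis, $Q$ can be taken real.
\end{theorem}

\subsection*{Bibliographical notes}
The question about $H_m$ was raised in \cite{BDG} and repeated in \cite{DW,DR1}. The negative answer is Conjecture~12 of \cite{D}. It is listed as open in \cite{DG}, together with the analogous question for the minimal and maximal Bessel operators. Cor.~\ref{cor-bessel} settles both. These two special cases need only the elementary Sec.~\ref{sec-h}.

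The use of holomorphy to select a distinguished Dirac--Coulomb operator goes back to Kato \cite{K2}. Continuations to the second sheet were constructed for the exactly solvable Bessel, Whittaker and radial Dirac--Coulomb operators in \cite{BDG,DR1,DR2,DRu}. Derezi\'nski and Faupin \cite{DF} continued \eqref{pert} to $\{\Re m>-\varepsilon/2\}$ when $r^{1-\varepsilon}Q$ is integrable near $0$. They asked whether the family always extends, at least meromorphically, to $\{\Re m>-1\}$ \cite[Open Problem~1.13]{DF}. By Thm.~\ref{rough} it does not, and their half-plane cannot be replaced by a larger one.

The closed realizations of a single cone operator are well understood, through the work of Kondrat'ev \cite{Ko}, Lesch \cite{L}, Gil and Mendoza \cite{GM}, and many others. The results of Sec.~\ref{ss-mellin} belong to this theory. We include proofs because we need them in a particular form, and on manifolds with additional non-compact ends. The closest work on families is that of Krainer and Mendoza \cite{KM}. They show that the singular functions attached to the roots in a given region form a smooth vector bundle, provided that no root reaches the boundary of the region. Our subject is what happens when roots do reach the boundary.

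From \cite{DW} we take the description of holomorphy by projections. The uniqueness of continuation is due to Bruk \cite{B}. Lemma~\ref{sat} is classical for matrices \cite[Ch.~18]{GLR}. The potentials of Sec.~\ref{sec-r} are infinite versions of the reflectionless potentials of Kay and Moses \cite{KaM}.

\subsection*{Limitations and outlook}
Thms.~\ref{main} and \ref{cont} concern differential operators, isolated singularities and one complex parameter. With several parameters our necessary conditions apply to every complex curve in the parameter space. The singularities removed by Lemma~\ref{sat} can then survive in codimension two, as happens for the Whittaker operators of \cite{DR2}. For singularities along submanifolds and for nonlocal operators Sec.~\ref{sec-h} remains available, but we have no criterion for existence.

\section{Hilbert space theory}\label{sec-h}

In this section $\cH$ and $\cK$ denote Hilbert spaces. Scalar products are antilinear in the first argument, and $\bar\Theta$ is $\Theta$ with the conjugate complex structure.

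\subsection{Holomorphic families of subspaces}

A function $z\mapsto\cX_z$ with values in the set $\Grass(\cH)$ of closed subspaces is holomorphic if locally $\cX_z=\Ran V_z$, where $V_z\in\cB(\cK,\cH)$ is injective and holomorphic in $z$. A function $z\mapsto T_z$ is holomorphic iff so is its graph $\Gr T_z$. The function $W_z$ of the introduction is called a \emph{resolution} of $T_z$. We use the following facts from \cite[Secs.~3 and 4]{DW}, where $\cX_z$ is holomorphic.
\begin{enumerate}
\item[(H1)] The orthogonal projection onto $\cX_z$ is norm continuous. Locally the spaces $\cX_z$ have a common closed complement $\cY$, and the projection $\Pi_z$ onto $\cX_z$ along $\cY$ is holomorphic.
\item[(H2)] $\cX_z^\perp$ is holomorphic on $\bar\Theta$. So is $T_z^*$, if $T_z$ is holomorphic and densely defined.
\item[(H3)] Let $S_z$ be a holomorphic family of bounded operators. If all $S_z$ are surjective, then $\Ker S_z$ is holomorphic. If each $S_z$ is bounded from below on $\cX_z$, then $S_z\cX_z$ is holomorphic.
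\end{enumerate}

\begin{lemma}\label{sat}
Let $A_z\in\cB(\cK,\cH)$ be holomorphic on a disc around $z_1$, and let the maximum $r$ of its rank be finite. Then near $z_1$ there are holomorphic families of subspaces that for $z\neq z_1$ coincide with $\Ran A_z$ and $\Ker A_z$, respectively. The first one has dimension $r$.
\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_r$ such that the vectors $\xi^i_z:=A_zk_i$ are independent for some $z$. Then $\xi_z^1\wedge\dots\wedge\xi_z^r$ vanishes at $z_1$ to a finite order, and the $\xi_z^i$ form a basis of $\Ran A_z$ on a punctured neighbourhood of $z_1$. If the order is positive, some nontrivial combination $\sum c_i\xi_z^i$ vanishes at $z_1$. Replace one $\xi_z^i$ with $c_i\neq0$ by this combination divided by $z-z_1$. This lowers the order by one and does not change the span for $z\neq z_1$. After finitely many steps the vectors are independent at $z_1$ as well. For the kernel, apply this to $A_z^*$ and use (H2).
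\end{proof}

\subsection{Realizations}

\begin{definition}
A \emph{formal holomorphic family} consists of a dense subspace $\cD_0\subset\cH$ and operators $L_z,L_z^\dagger:\cD_0\to\cH$, $z\in\Theta$, such that for $u,v\in\cD_0$ we have $(v|L_zu)=(L_z^\dagger v|u)$, the function $L_zu$ is holomorphic on $\Theta$, and $L_z^\dagger v$ is holomorphic on $\bar\Theta$. We write $L_z^{\min}$ for the closure of $L_z$, and set
\[
L_z^{\max}:=(L_z^\dagger)^*,\qquad\df(z):=\dim\Dom L_z^{\max}/\Dom L_z^{\min}.
\]
\end{definition}

By (H2), taking adjoints is an inclusion reversing bijection between the holomorphic realizations of $L_z$ on $\Theta$ and those of $L_z^\dagger$ on $\bar\Theta$.

\begin{proposition}\label{incl}
Let $\cX_z,\cX'_z\in\Grass(\cH\oplus\cH)$ be holomorphic on $\Theta$. If one of the inclusions
\[
\cX_z\subset\cX_z',\qquad\Gr L_z^{\min}\subset\cX_z,\qquad\cX_z\subset\Gr L_z^{\max}
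\]
holds on a set with an accumulation point in $\Theta$, then it holds on $\Theta$. In the first case $\dim\cX'_z/\cX_z$ is constant.
\end{proposition}

\begin{proof}
Let $\Pi_z,\Pi'_z$ be as in (H1). Locally the inclusions express the vanishing of the holomorphic functions
\[
(\one-\Pi_z')\Pi_z,\qquad(\one-\Pi_z)(u,L_zu),\qquad\big((L_z^\dagger v,-v)\,\big|\,\Pi_z\xi\big),
\]
where $u,v\in\cD_0$ and $\xi\in\cH\oplus\cH$. So the first claim follows from the identity theorem and the connectedness of $\Theta$. The difference of the orthogonal projections onto $\cX_z'$ and $\cX_z$ is then a norm continuous projection, hence it has constant rank.
\end{proof}

\subsection{The smallest and the largest realization}

\begin{theorem}\label{extremal}
Suppose that a formal holomorphic family has a holomorphic realization on $\Theta$, and that $\df(z_0)<\infty$ for one point $z_0\in\Theta$.
\begin{enumerate}
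\item There are holomorphic realizations $T_z^\pm$ such that every holomorphic realization satisfies $T_z^-\subset T_z\subset T_z^+$ for all $z$.
\item The spaces $\Dom T_z^+/\Dom T_z^-$ form a trivial holomorphic vector bundle of rank at most $\df(z_0)$. The map $T_z\mapsto\Dom T_z/\Dom T_z^-$ is a bijection between holomorphic realizations and its holomorphic subbundles.
\item A holomorphic realization that equals $L_z^{\max}$ at one point is $T_z^+$. One that equals $L_z^{\min}$ at one point is $T_z^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $T_z^+$ be a holomorphic realization for which $\dim\Dom T_{z_0}^+/\Dom L_{z_0}^{\min}$ is maximal, and let $T_z$ be any other. Locally, let $\Pi_z$ be the projection onto $\Gr T_z^+$ along a fixed space $\cY$, let $W_z$ be a resolution of $T_z$, and set $A_z:=(\one-\Pi_z)(W_z,T_zW_z)$. Then
\begin{equation}\label{join}
\Gr T_z^++\Gr T_z=\Gr T_z^+\oplus\Ran A_z.
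\end{equation}
In particular, the rank of $A_z$ does not depend on these choices.

Suppose that the rank is at least $r$ somewhere in a small disc around $z_0$. Apply Lemma~\ref{sat} to the restriction of $A_z$ to a suitable $r$-dimensional space. We obtain a holomorphic family of $r$-dimensional spaces $\cR_z$ near $z_0$, contained in $\cY\cap\Gr L_z^{\max}$ for $z\neq z_0$. By Prop.~\ref{incl} this inclusion also holds at $z_0$. Since $\cY\cap\Gr L_{z_0}^{\min}=\{0\}$, we get $r\leq\df(z_0)$. Hence all minors of $A_z$ of size $\df(z_0)+1$ vanish near $z_0$, and by the identity theorem the rank is at most $\df(z_0)$ on all of $\Theta$.

We can now apply Lemma~\ref{sat} at every point. It shows that \eqref{join} coincides outside a discrete set with a holomorphic family of subspaces. By Prop.~\ref{incl} this family is the graph of a holomorphic realization containing both $T_z^+$ and $T_z$. By maximality it equals $T_z^+$ at $z_0$, hence everywhere, because the codimension is constant. Thus $T_z\subset T_z^+$. The realization $T_z^-$ is the adjoint of the largest realization of $L_z^\dagger$.

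(2): Now let $\Pi_z$ be a local holomorphic projection onto $\Gr T_z^-$. The quotient is identified with $(\one-\Pi_z)\Gr T_z^+$. This is the range of a holomorphic family of operators of constant rank $\leq\df(z_0)$, hence a holomorphic vector bundle. Another choice $\Pi_z'$ leads to the holomorphic transition map $\one-\Pi_z'$. Every holomorphic vector bundle over a non-compact Riemann surface is trivial \cite[Thm.~30.4]{F}. Finally, any function $T_z$ between $T_z^-$ and $T_z^+$ satisfies $\Gr T_z=\Gr T_z^-\oplus(\one-\Pi_z)\Gr T_z$. It is holomorphic iff the last summand is, that summand having constant dimension in either case.

(3) follows from (1) and the constancy of the codimension.
\end{proof}

\begin{corollary}\label{onepoint}
If $L_{z_0}^{\min}=L_{z_0}^{\max}$ for one $z_0\in\Theta$, then $L_z$ has at most one holomorphic realization on $\Theta$.
\end{corollary}

\section{Cone operators}\label{sec-c}

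\subsection{Definition}

As usual, we represent the conical points by a cylindrical end. Let $M$ be a Riemannian manifold of bounded geometry without boundary, and $E$ a Hermitian vector bundle of bounded geometry over $M$, see \cite{S}. We assume that $M$ has an end $[t_0,\infty[\,\times Y$, $t_0\geq0$, on which the metric and the bundle are products. The manifold $Y$ is compact and has no boundary. It may be disconnected, or a finite set. We call this end \emph{the cylinder}, and denote its first coordinate by $t$. The rest of $M$ need not be compact.

Fix a smooth function $x>0$ on $M$ such that $x=\e^{-t}$ on the cylinder, and off the cylinder $\log x$ is bounded with all its derivatives. On the cylinder $x\partial_x=-\partial_t$. For an integer $\mu\geq1$ we set
\[
\cH:=L^2(M,E),\qquad\cD:=H^\mu(M,E),\qquad\cD_0:=C_{\rm c}^\infty(M,E).
\]
We write $C_{\rm b}^\infty$ for the Fr\'echet space of coefficients that are bounded with all their derivatives, and from now on we omit $E$ from the notation.

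\begin{definition}\label{def-cone}
A \emph{holomorphic family of elliptic cone operators} is a family $L_z=x^{-\mu}P_z$, $z\in\Theta$, with the following properties.
\begin{enumerate}
\item $P_z$ is a uniformly elliptic differential operator of order $\mu$, whose coefficients are holomorphic functions of $z$ with values in $C_{\rm b}^\infty$.
\item On the cylinder
\begin{equation}\label{expan}
P_z=p_z(x\partial_x)+\sum_{j=1}^{\mu-1}x^jp_{j,z}(x\partial_x)+x^\mu R_z .
\end{equation}
Here $p_z(x\partial_x)$, $p_{j,z}(x\partial_x)$ and $R_z$ are differential operators of order at most $\mu$ with coefficients as in (1), and the coefficients of $p_z(x\partial_x)$ and $p_{j,z}(x\partial_x)$ do not depend on $t$.
\end{enumerate}
\end{definition}

Replacing $x\partial_x$ by $s\in\C$ we obtain operators $p_z(s),p_{j,z}(s):H^\mu(Y)\to L^2(Y)$, which are polynomials in $s$. Together with its formal adjoint, $L_z$ is a formal holomorphic family. The operators $L_z^\dagger$ satisfy Def.~\ref{def-cone} on $\bar\Theta$, with $p_z(s)$ replaced by $p_z(\mu-\bar s)^\dagger$. We set $P_z^\gamma:=x^{-\gamma}P_zx^\gamma$. These operators again have property (1).

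Let $\cA(s)$ be the space of finite sums $x^s\sum_k\phi_k\log^kx$ with $\phi_k\in C^\infty(Y)$. Set
\[
\cN_z(s):=\{v\in\cA(s)\ :\ p_z(x\partial_x)v=0\},\qquad n_z(s):=\dim\cN_z(s).
\]
The number $n_z(s)$ is the \emph{multiplicity} of the root $s$. We need three standard facts.
\begin{enumerate}
\item[(E1)] $\cD_0$ is dense in $\cD$. Let $P$ be uniformly elliptic of order $\mu$ with coefficients in $C_{\rm b}^\infty$. If $u,Pu\in\cH$, then $u\in\cD$ and $\|u\|_\cD\leq C(\|Pu\|+\|u\|)$. See \cite{S}.
\item[(E2)] In each vertical strip, $p_z(s)^{-1}$ exists and is uniformly bounded on $L^2(Y)$ for large $|\Im s|$, locally uniformly in $z$. If $\gamma$ is noncritical at $z$, then $p_z(x\partial_x+\gamma):H^\mu(\R\times Y)\to L^2(\R\times Y)$ is invertible. See \cite{AV,Ko,LM}.
\item[(E3)] Locally, $Z$ is the zero set of a holomorphic function $g(z,s)$, the determinant of a Schur complement of $p_z(s)$, such that $g(z,s)p_z(s)^{-1}$ is holomorphic. The order of the zero of $g(z,\cdot)$ at $s$ is finite and equals $n_z(s)$. It is also the multiplicity of the root $\mu-\bar s$ of $L_z^\dagger$. See \cite{GS} and \cite[Secs.~4 and 5]{KM}.
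\end{enumerate}
Thus $Z$ is an analytic curve with discrete fibres. The part of $Z$ in any closed vertical strip is proper over $\Theta$. In particular, being noncritical is an open condition on $z$.

\subsection{Weighted realizations}

For $0\leq\gamma\leq\mu$ we have defined $\Dom L_z^{[\gamma]}:=\Dom L_z^{\max}\cap x^\gamma\cH$. If $u$ belongs to this space, then $P_z^\gamma x^{-\gamma}u=x^{\mu-\gamma}L_zu\in\cH$. Hence, by (E1),
\begin{equation}\label{wreg}
\Dom L_z^{[\gamma]}\subset x^\gamma\cD.
\end{equation}

\begin{proposition}\label{weight}
Let $\gamma\in[0,\mu]$. On the open set where $\gamma$ is noncritical, $z\mapsto L_z^{[\gamma]}$ is a holomorphic realization. Instead of \eqref{expan} it suffices to assume here that the coefficients of $P_z-p_z(x\partial_x)$ tend to $0$ uniformly on $Y$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For $(v,f)\in\cD\oplus\cH$ set
\[
S_z(v,f):=P_z^\gamma v-x^{\mu-\gamma}f\in\cH,\qquad J(v,f):=(x^\gamma v,f)\in\cH\oplus\cH.
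\]
By \eqref{wreg}, $\Gr L_z^{[\gamma]}=J\Ker S_z$. By (H3) it is enough to show, for a fixed $z$, that $S_z$ is surjective and that $J$ is bounded from below on $\Ker S_z$.

Let $0\leq\eta(t)\leq1$ be smooth, equal to $0$ for $t\leq\tau$ and to $1$ for $t\geq\tau+1$. Put $\zeta(t):=\eta(t-1)$. By (E2), for large $\tau$ the operator
\[
\tilde P:=p_z(x\partial_x+\gamma)+\eta\big(P_z^\gamma-p_z(x\partial_x+\gamma)\big)
\]
is invertible from $H^\mu(\R\times Y)$ to $L^2(\R\times Y)$. For $h\in\cH$, the element $v:=\zeta\tilde P^{-1}\eta h\in\cD$ satisfies
\begin{equation}\label{solve}
P_z^\gamma v=h\quad\text{for }t>\tau+2.
\end{equation}
Hence $P_z^\gamma v-h\in x^{\mu-\gamma}\cH$, and $S_z$ is surjective.

Now let $(v,f)\in\Ker S_z$ and $u:=x^\gamma v$. On the support of $1-\zeta$ the function $x$ is bounded away from $0$, so $\|(1-\zeta)v\|_\cD$ and $\|[P_z^\gamma,\zeta]v\|$ are at most $C\|u\|_\cD$. Moreover, $\tilde P\zeta v=\zeta x^{\mu-\gamma}f+[P_z^\gamma,\zeta]v$. Using the invertibility of $\tilde P$ and then (E1), we obtain
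\[
\|v\|_\cD\leq C(\|f\|+\|u\|_\cD)\leq C'(\|f\|+\|u\|).\qedhere
\]
\end{proof}

\subsection{Mellin transform}\label{ss-mellin}

In this subsection $z$ is fixed. Choose a smooth function $\chi(t)$ supported in the interior of the cylinder and equal to $1$ for large $t$. For $f$ supported in the cylinder, and for $u\in\cH$, set
\[
\cM f(s):=\int\e^{st}f(t,\cdot)\,dt,\qquad\hat u:=\cM(\chi u).
\]
By the Paley--Wiener theorem, an element $f\in\cH$ supported in the cylinder belongs to $x^\gamma\cH$ iff $\cM f$ is holomorphic on $\{\Re s<\gamma\}$ and its $L^2$ norms on vertical lines there are bounded. In that case $\|\cM f(s)\|\leq C(\gamma-\Re s)^{-1/2}$.

Let $u\in\Dom L_z^{\max}\subset\cD$, and put
\[
f:=\chi x^\mu L_zu+[P_z,\chi]u-x^\mu R_z\chi u\in x^\mu\cH.
\]
From \eqref{expan} we get, for $\Re s<0$,
\begin{equation}\label{rec}
p_z(s)\hat u(s)=\cM f(s)-\sum_{j=1}^{\mu-1}p_{j,z}(s-j)\hat u(s-j).
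\end{equation}
In steps of length one, this continues $\hat u$ to a meromorphic function on $\{\Re s<\mu\}$ with values in $H^\mu(Y)$. By a \emph{pole of $\hat u$} we always mean a pole in this half-plane. We set
\[
a_{s_0}(u):=-\Res_{s=s_0}x^s\hat u(s).
\]
This vanishes iff $\hat u$ is regular at $s_0$.

\begin{proposition}\label{mellin}
Let $u\in\Dom L_z^{\max}$.
\begin{enumerate}
\item $\hat u$ has no poles with $\Re s\leq0$. If none of $s_0-1,s_0-2,\dots$ is a pole, then $a_{s_0}(u)\in\cN_z(s_0)$. In particular, such an $s_0$ can be a pole only if it is a root.
\item Let $\gamma\in\,]0,\mu[$ be noncritical. Then $u\in\Dom L_z^{[\gamma]}$ iff $\hat u$ has no poles with $\Re s<\gamma$.
\item Let $0<\Re s_0<\mu$ and $v\in\cN_z(s_0)$. Then there is $w\in\Dom L_z^{\max}$ such that $a_{s_0}(w)=v$ and all poles of $\hat w$ lie in $\{s_0,s_0+1,\dots\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
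(1): The bound $\|\hat u(s)\|\leq C|\Re s|^{-1/2}$ for $\Re s<0$ excludes poles on the imaginary axis. If no $s_0-j$ with $j\geq1$ is a pole, then $p_z(s)\hat u(s)$ is regular at $s_0$ by \eqref{rec}. Hence $p_z(x\partial_x)a_{s_0}(u)=0$, and the coefficients of $a_{s_0}(u)$ are smooth by ellipticity.

(2): The condition is clearly necessary. If it holds, then by (1) there are no poles on the line $\Re s=\gamma$ either. Suppose we know that $u\in x^\theta\cH$ for some $\theta\in[0,\gamma[$, and put $\theta':=\min(\theta+1,\gamma)$. By \eqref{wreg} and \eqref{expan}, $h:=p_z(x\partial_x)\chi u\in x^{\theta'}\cH$. On the strip $\theta\leq\Re s<\theta'$ we have $\|\hat u(s)\|\leq C\|\cM h(s)\|$ for large $|\Im s|$, by (E2), and $\hat u$ is bounded on the rest of this strip. The Paley--Wiener theorem gives $u\in x^{\theta'}\cH$. Starting from $\theta=0$, we reach $\gamma$ in finitely many steps.

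(3): The operator $p_z(x\partial_x)$ maps each $\cA(s_1)$ onto itself. Indeed, any element of $\cA(s_1)$ is $\Res_{s=s_1}x^sh(s)$ for a Laurent polynomial $h$, and $\Res_{s=s_1}x^sp_z(s)^{-1}h(s)$ is a preimage. Hence we can put $v_0:=v$ and solve successively
\[
p_z(x\partial_x)v_k=-\sum_{j=1}^kx^jp_{j,z}(x\partial_x)v_{k-j},\qquad v_k\in\cA(s_0+k),\quad1\leq k<\mu.
\]
Since $\Re s_0>0$, the section $w:=\chi\sum_kv_k$ satisfies $w\in\cH$ and $P_zw\in x^\mu\cH$. The function $\cM(\chi^2v_k)$ is holomorphic except at $s_0+k$, where the residue of $x^s\cM(\chi^2v_k)(s)$ equals $-v_k$.
\end{proof}

\begin{proposition}\label{minmax}
Let $0<\alpha<\beta<\mu$, and suppose that no root has real part in $]0,\alpha]\cup[\beta,\mu[$. Then $L_z^{[\alpha]}=L_z^{\max}$ and $L_z^{[\beta]}=L_z^{\min}$.
\end{proposition}

\begin{proof}
The first identity follows from Prop.~\ref{mellin} (1), (2). Applied to $L_z^\dagger$, it gives $\Dom L_z^{\dagger\max}\subset x^{\mu-\beta}\cH$. Let $u\in\Dom L_z^{[\beta]}$. By \eqref{wreg} there are $u_n\in\cD_0$ converging to $u$ in $x^\beta\cD$. Then $L_zu_n\to L_zu$ in $x^{\beta-\mu}\cH$. Hence, for $v\in\Dom L_z^{\dagger\max}$,
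\[
(v|L_zu)=\lim(v|L_zu_n)=\lim(L_z^\dagger v|u_n)=(L_z^\dagger v|u).
\]
Thus $L_z^{[\beta]}\subset(L_z^{\dagger\max})^*=L_z^{\min}$. The converse inclusion is part of Prop.~\ref{weight}.
\end{proof}

Note that Prop.~\ref{minmax} allows roots on the lines $\Re s=0$ and $\Re s=\mu$.

\begin{proposition}\label{count}
Let $S$ be a set of roots in the critical strip. Suppose that whenever $s\in S$, $k=1,2,\dots$, and $s-k$ is a root in the critical strip, then $s-k\in S$. Then
\[
\{u\in\Dom L_z^{\max}\ :\ \hat u\text{ is regular on }S\}
\]
has codimension $\sum_{s\in S}n_z(s)$ in $\Dom L_z^{\max}$. In particular, $\df(z)=\sum_{0<\Re s<\mu}n_z(s)<\infty$.
\end{proposition}

\begin{proof}
Order $S=\{s_1,\dots,s_l\}$ by nondecreasing real part. Let $\cV_i$ be the space of $u\in\Dom L_z^{\max}$ with $\hat u$ regular at $s_1,\dots,s_i$. If $u\in\cV_{i-1}$, then none of $s_i-1,s_i-2,\dots$ is a pole: the leftmost such pole would be a root in the critical strip, hence one of $s_1,\dots,s_{i-1}$. So $a_{s_i}$ maps $\cV_{i-1}$ into $\cN_z(s_i)$, with kernel $\cV_i$. It is onto by Prop.~\ref{mellin} (3). If $S$ consists of all roots in the strip, then $\cV_l=\Dom L_z^{\min}$ by Props.~\ref{mellin} and \ref{minmax}.
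\end{proof}

\section{Holomorphic realizations of cone operators}\label{sec-g}

In this section $L_z$ is a holomorphic family of elliptic cone operators. We use the elementary theory of analytic curves. In particular, irreducible components are locally finite, and two curves without a common component meet in a discrete set.

\subsection{Local bounds}

Given $z_1\in\Theta$, choose $\alpha,\beta$ as in Prop.~\ref{minmax} for $z=z_1$, and a disc $U$ around $z_1$ on which $\alpha$ and $\beta$ are noncritical. We call $(U,\alpha,\beta)$ a \emph{window} at $z_1$.

\begin{proposition}\label{window}
Every holomorphic realization on $U$ satisfies
\[
L_z^{[\beta]}\subset T_z\subset L_z^{[\alpha]},\qquad z\in U.
\]
Moreover, $\dim\Dom L_z^{[\alpha]}/\Dom L_z^{[\beta]}=\df(z_1)$ on $U$.
\end{proposition}

\begin{proof}
By Prop.~\ref{weight}, $L_z^{[\alpha]}$ and $L_z^{[\beta]}$ are holomorphic realizations on $U$. At $z_1$ they equal $L_{z_1}^{\max}$ and $L_{z_1}^{\min}$. Apply Thm.~\ref{extremal} on $U$.
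\end{proof}

Roots that lie on an edge of the critical strip at $z_1$ may enter the strip at nearby points, where they create new boundary conditions. Prop.~\ref{window} says that a family holomorphic at $z_1$ cannot use them.

\subsection{The polar curve}

\begin{lemma}\label{joint}
Let $W_z\in\cB(\cK,\cH)$, $z\in U$, be a resolution of a holomorphic realization, and set $F(z,s)k:=\widehat{W_zk}(s)$. Near each point of $U\times\{\Re s<\mu\}$ we can write $F=G/g$, where $G$ is holomorphic with values in $\cB(\cK,H^\mu(Y))$, and $g$ is a scalar holomorphic function with $g(z,\cdot)\not\equiv0$ for each $z$.
\end{lemma}

\begin{proof}
The estimate in (E1) is stable under small perturbations of $P$ in $\cB(\cD,\cH)$. Since $P_zW_z=x^\mu L_zW_z$, it shows that $W_z$ is locally bounded in $\cB(\cK,\cD)$. As $W_z$ is holomorphic in $\cB(\cK,\cH)$ and $\cH$ is dense in $\cD^*$, it is holomorphic in $\cB(\cK,\cD)$. Hence $F$ is holomorphic for $\Re s<0$. For the same reason, the term $\cM f(s)$ in \eqref{rec}, for $u=W_zk$, defines an operator-valued function holomorphic on $U\times\{\Re s<\mu\}$. The lemma now follows from \eqref{rec} and (E3) by induction, $g$ being a product of translates of the functions from (E3).
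\end{proof}

Two resolutions of the same family differ by a holomorphic invertible factor. So the following definition makes sense.

\begin{definition}
The \emph{polar curve} of a holomorphic realization on $\Theta$ is the set $\Gamma$ of those points of $\Theta\times\{\Re s<\mu\}$ near which $F$ does not extend holomorphically.
\end{definition}

\begin{lemma}\label{polar}
$\Gamma$ is a closed analytic curve in $\Theta\times\{\Re s<\mu\}$, possibly empty, with discrete fibres. For every $z$, the set of poles of the functions $\hat u$, $u\in\Dom T_z$, is contained in $\Gamma(z)$. For generic $z$ it equals $\Gamma(z)$.
\end{lemma}

\begin{proof}
Write $F=G/g$ near $(z_1,s_1)$. If $G$ vanishes on the zero set of an irreducible factor of the germ $g$, we cancel this factor by Weierstrass division. After finitely many steps, $G$ has no zeros on $\{g=0\}$ near $(z_1,s_1)$, except possibly at this point. Hence locally $\Gamma=\{g=0\}$, and for $z\neq z_1$ each zero of $g(z,\cdot)$ is a pole of $F(z,\cdot)k$ for some $k$. Countably many such neighbourhoods cover $\Theta\times\{\Re s<\mu\}$.
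\end{proof}

\subsection{From realizations to splittings}

\begin{lemma}\label{sides}
Let $T_z$ be a holomorphic realization with polar curve $\Gamma$, and let $\gamma\in\,]0,\mu[$ be noncritical on an open set $U$.
\begin{enumerate}
\item If $T_z\subset L_z^{[\gamma]}$ on $U$, then $\Gamma$ does not meet $U\times\{\Re s<\gamma\}$.
\item If $T_z\supset L_z^{[\gamma]}$ on $U$, then $\Gamma$ contains $Z\cap(U\times\{\gamma<\Re s<\mu\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Prop.~\ref{mellin} (2) and Lemma~\ref{polar}, the intersection has an empty fibre over a generic $z$. But a nonempty open part of $\Gamma$ has uncountably many nonempty fibres.

(2): Let $s_0$ be a root with $\gamma<\Re s_0<\mu$. Take $w$ from Prop.~\ref{mellin} (3) with $v\neq0$. Then $s_0$ is a pole of $\hat w$, and $w\in\Dom L_z^{[\gamma]}$ by Prop.~\ref{mellin} (2).
\end{proof}

\begin{proposition}\label{nec}
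Let $T_z$ be a holomorphic realization on $\Theta$ with polar curve $\Gamma$. Then there is a splitting such that
\[
Z_-\cap\Gamma\ \text{is discrete},\qquad Z_+\cap\{\Re s<\mu\}\subset\Gamma.
\]
\end{proposition}

\begin{proof}
Let $(U,\alpha,\beta)$ be a window at an arbitrary point. By Prop.~\ref{window} and Lemma~\ref{sides}, over $U$ the curve $\Gamma$ avoids $\{\Re s<\alpha\}$ and contains all the roots with $\beta<\Re s<\mu$. In particular, $\Re s>0$ on the whole of $\Gamma$.

Let $C$ be an irreducible component of the curve $Z\cap\{\Re s<\mu\}$ that is not contained in $\Gamma$. Then $C\cap\Gamma$ is discrete. Hence $C$ does not meet $U\times\{\beta<\Re s<\mu\}$, for any window, since otherwise an open part of $C$ would lie in $\Gamma$. It follows that $C$ has no limit points with $\Re s=\mu$. So $C$ is closed in $\Theta\times\C$, and therefore it is an irreducible component of $Z$ itself.

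Let $Z_-$ be the union of all such $C$, and let $Z_+$ be the union of the other components of $Z$. Then $\Re s<\mu$ on $Z_-$. The part of $Z_+$ in $\{\Re s<\mu\}$ lies in $\Gamma$, and hence $\Re s>0$ on $Z_+$.
\end{proof}

\subsection{From splittings to realizations}

\begin{proposition}\label{suf}
For every splitting there is a holomorphic realization on $\Theta$ whose domain, for generic $z$, equals
\begin{equation}\label{vz}
\cV_z:=\{u\in\Dom L_z^{\max}\ :\ \hat u\text{ is regular on }Z_-(z)\}.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to find, near each $z_1\in\Theta$, a holomorphic realization with domain $\cV_z$ for $z\neq z_1$. By Prop.~\ref{incl}, these local families agree on overlaps.

Step 1. Let $(U,\alpha,\beta)$ be a window at $z_1$. We have $\Re s>\alpha$ on $Z_+(z_1)$ and $\Re s<\beta$ on $Z_-(z_1)$. The sets $Z_+\cap\{0\leq\Re s\leq\alpha\}$ and $Z_-\cap\{\beta\leq\Re s\leq\mu\}$ are proper over $\Theta$. So, after shrinking $U$, the same inequalities hold on $Z_\pm(z)$ for all $z\in U$. Then
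\begin{equation}\label{between}
\Dom L_z^{[\beta]}\subset\cV_z\subset\Dom L_z^{[\alpha]},\qquad z\in U.
\end{equation}
The first inclusion is immediate from Prop.~\ref{mellin} (2). For the second, suppose that $u\in\cV_z$ and $\hat u$ has a pole with $\Re s<\alpha$. By Prop.~\ref{mellin} (1) it has such a pole at a root. This root lies in $Z_-(z)$, a contradiction.

Step 2. We express \eqref{vz} by holomorphic conditions. Let $W_z$ be a resolution of $L_z^{[\alpha]}$ and let $F$ be as in Lemma~\ref{joint}. Consider one of the finitely many points $s_1\in Z_-(z_1)$ with $\alpha<\Re s_1<\beta$. Near $(z_1,s_1)$ write
\[
F=\frac G{g_-g_+},
\]
where $g_-$ is the Weierstrass polynomial in $s$ that collects those irreducible factors of the denominator whose zero sets lie in $Z_-$. Choose a small closed disc $\Delta$ around $s_1$, and shrink $U$. Then $g_+$ has no zeros on $Z_-\cap(U\times\Delta)$ other than possibly $(z_1,s_1)$, and $g_-$ has no zeros on $U\times\partial\Delta$.

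For $z\neq z_1$, the function $F(z,\cdot)k$ is therefore regular on $Z_-(z)\cap\Delta$ iff $G(z,\cdot)k/g_-(z,\cdot)$ is holomorphic on $\Delta$. This is equivalent to
\begin{equation}\label{moments}
\oint_{\partial\Delta}s^l\,\frac{G(z,s)k}{g_-(z,s)}\,ds=0,\qquad0\leq l<\deg g_-.
\end{equation}
Indeed, by division with remainder, \eqref{moments} implies the same identity for every polynomial in place of $s^l$, which forces all principal parts to vanish.

Collect the left hand sides of \eqref{moments}, for all $s_1$ and $l$, into one bounded operator $A_z$ on $\cK$. It is holomorphic on $U$, including $z_1$. For small $U$ the discs $\Delta$ contain all points of $Z_-(z)$ with $\Re s>\alpha$, and at the remaining points of $Z_-(z)$ regularity is automatic. Hence
\[
\cV_z=W_z\Ker A_z,\qquad z\in U\setminus\{z_1\}.
\]

Step 3. By \eqref{between} and Prop.~\ref{window}, the rank of $A_z$ is at most $\df(z_1)$ for $z\neq z_1$, and hence also at $z_1$. By Lemma~\ref{sat}, $\Ker A_z$ coincides near $z_1$, for $z\neq z_1$, with a holomorphic family $\cX_z\in\Grass(\cK)$. By (H3), the family $(W_z,L_zW_z)\cX_z$ is holomorphic. It is the graph of a realization for $z\neq z_1$, and by Prop.~\ref{incl} also for $z=z_1$.
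\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Thm.~\ref{main}]
(1): A crossing component can belong neither to $Z_+$ nor to $Z_-$. If there is none, we obtain a splitting by taking for $Z_-$ the union $Z_{\rm l}$ of the left components. So (1) follows from Props.~\ref{nec} and \ref{suf}.

(2), (3): By Thm.~\ref{extremal}, it only remains to compute $N$. We first show that $T_z^+$ is the realization given by Prop.~\ref{suf} for $Z_-=Z_{\rm l}$. Let $T_z$ be any holomorphic realization, with polar curve $\Gamma$. In every splitting $Z_-$ contains $Z_{\rm l}$, so $Z_{\rm l}\cap\Gamma$ is discrete by Prop.~\ref{nec}. Hence, for generic $z$ and all $u\in\Dom T_z$, the function $\hat u$ is regular on $Z_{\rm l}(z)$. Thus $T_z$ is contained in the realization in question for generic $z$, and by Prop.~\ref{incl} for all $z$.

For generic $z$, no root lies on two different components. Let $n_{\rm l},n_{\rm r},n_{\rm t}$ be the total multiplicities of the roots in the critical strip lying on left, right and trapped components, respectively. Then $\df(z)=n_{\rm l}+n_{\rm r}+n_{\rm t}$.

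Let $Z_+$ be the union of the components that are not left. For $k=1,2,\dots$, its translate by $k$ in the variable $s$ lies in $\{\Re s>0\}$, so it has no component in common with $Z_{\rm l}$. Hence, for generic $z$, the roots in the critical strip that belong to $Z_{\rm l}(z)$ satisfy the assumption of Prop.~\ref{count}. This gives
\[
\dim\Dom L_z^{\max}/\Dom T_z^+=n_{\rm l}.
\]
The indicial curve of $L_z^\dagger$ is obtained by the reflection $s\mapsto\mu-\bar s$, which preserves multiplicities and exchanges left and right. Since $T_z^-$ is the adjoint of the largest realization of $L_z^\dagger$, we get $\dim\Dom T_z^-/\Dom L_z^{\min}=n_{\rm r}$ for generic $z$. Therefore $N=n_{\rm t}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{cont}]
The holomorphy near $z_0$ is Prop.~\ref{weight}.

$\Leftarrow$: By properness, for $z$ near $z_0$ the set $Z_-(z)$ consists exactly of the roots with $\Re s<\gamma$. By Prop.~\ref{mellin} (1), (2), the space \eqref{vz} is then $\Dom L_z^{[\gamma]}$. So the realization of Prop.~\ref{suf} agrees with $L_z^{[\gamma]}$ near $z_0$.

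$\Rightarrow$: By Prop.~\ref{incl}, the extension is a holomorphic realization. Take the splitting from Prop.~\ref{nec}, and apply Lemma~\ref{sides} on a neighbourhood $U$ of $z_0$. Since $Z_+\cap\{\Re s<\mu\}\subset\Gamma$, part (1) gives $\Re s>\gamma$ on $Z_+(z_0)$. Since $Z_-\cap\Gamma$ is discrete, part (2) shows that $Z_-$ does not meet $U\times\{\gamma<\Re s<\mu\}$. Hence $\Re s<\gamma$ on $Z_-(z_0)$.
\end{proof}

\subsection{A Liouville theorem}

\begin{corollary}\label{liouville}
Suppose that all bounded subharmonic functions on $\Theta$ are constant. (For instance, $\Theta$ is $\C$, or any compact Riemann surface with finitely many points removed.) Then $L_z$ has a holomorphic realization on $\Theta$ iff the indicial roots do not depend on $z$.
\end{corollary}

\begin{proof}
Constant roots do not cross. Conversely, let $C$ be a component that is not crossing. Suppose that $\Re s>0$ on $C$; the case $\Re s<\mu$ is symmetric. Choose $c$ such that $C$ meets $\{\Re s<c\}$, and put
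\[
\varphi(z):=\max\big(\{-c\}\cup\{-\Re s\ :\ s\in C(z)\}\big).
\]
This function is bounded, and upper semicontinuous by properness. Suppose that $\varphi(z_1)=-\Re s_1$ with $s_1\in C(z_1)$. The mean $\sigma(z)$ of the zeros of the Weierstrass polynomial of $C$ at $(z_1,s_1)$ is holomorphic, and $-\Re\sigma\leq\varphi$ with equality at $z_1$. This gives the sub-mean value inequality at $z_1$. Where $\varphi=-c$ the inequality is trivial. So $\varphi$ is subharmonic, hence a constant greater than $-c$. Therefore $\Re s$ attains its minimum on $C$, and $s$ is constant on $C$.
\end{proof}

\section{Examples}\label{sec-ex}

Consider an operator on $\R^d$ with finitely many singular points, or on the half-line ($d=1$). Let $M$ be the complement of the singular points. Let $x$ be the distance to the singular point near each of them, and $x=1$ far away. With the metric $x^{-2}dy^2$ we are in the setting of Sec.~\ref{sec-c}, and $\psi\mapsto x^{d/2}\psi$ is unitary onto $\cH$. Thus a homogeneous solution of degree $\lambda$ corresponds to the root $s=\lambda+d/2$.

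\subsection{Bessel and Whittaker operators}

For \eqref{bessel} we get $\mu=2$ and $p_m(s)=m^2-(s-1)^2$. Recall from \cite{BDG,DR1} that, for $|\Re m|<1$, the operator $H_m$ is given by the boundary condition $r^{\frac12+m}$, and $H_{m,\kappa}$ by $r^{\frac12+m}+\kappa r^{\frac12-m}$. The minimal and maximal operators are holomorphic on this strip as well \cite{DG}.

\begin{corollary}\label{cor-bessel}
Let $\Theta\subset\C$ be connected and open.
\begin{enumerate}
\item If $\Theta$ meets both $\{\Re m\geq1\}$ and $\{\Re m\leq-1\}$, then \eqref{bessel} has no holomorphic realization on $\Theta$. If it meets only the first set, then $H_m$ is the only one. If it meets only the second, then $H_{-m}$ is the only one.
\item The family $H_m$ cannot be continued holomorphically across any point of the line $\Re m=-1$.
\item The minimal operator, the maximal operator, and $H_{m,\kappa}$ with fixed $\kappa\in\C\setminus\{0\}$ cannot be continued from the strip $|\Re m|<1$ across any point of its boundary.
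\end{enumerate}
\end{corollary}

\begin{proof}
The components of $Z$ are $s=1\pm m$, so (1) follows from Thm.~\ref{main}. By (1) and Prop.~\ref{incl}, a continuation to a small disc centered on the line $\Re m=\pm1$ would have to be $H_{\pm m}$. But for $0<|\Re m|<1$ the operators $H_m$, $H_{-m}$ and the three operators in (3) are all distinct.
\end{proof}

Near the lines $\Re m=\pm1$ the map $m\mapsto m^2$ is locally biholomorphic. So (3) also applies to the minimal and maximal operators as functions of $m^2$, which is how the question is posed in \cite{DG}.

\begin{example}
Adding to \eqref{bessel} a fixed potential $-b/r$ changes only the term $p_{1,m}$ in \eqref{expan}. Hence $\{\Re m>-1\}$ is also the maximal domain of holomorphy in $m$ of the Whittaker operators of \cite{DR2}.
\end{example}

\subsection{Partial differential operators}

\begin{example}
Let $D$ be the free Dirac operator on $\R^3$, with any mass. Let $y_1,\dots,y_n$ be distinct points, and let $\lambda_1,\dots,\lambda_n\in\C$. Let $\pi:\Theta\to\C$ be holomorphic with $\pi(z_0)=0$. Consider
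\[
L_z=D-\pi(z)\sum_{j=1}^n\frac{\lambda_j}{|y-y_j|}.
\]
Here $\mu=1$. Separation of variables in the leading part at each center gives the roots
\[
\tfrac12\pm m_{jk},\qquad m_{jk}^2=k^2-\pi(z)^2\lambda_j^2,\qquad k=1,2,\dots.
\]
Near $z_0$ there are no roots in the critical strip, so there is only one closed realization, namely $L_z^{[1/2]}$. It extends holomorphically to $\Theta$ iff every $m_{jk}$ has a holomorphic branch on $\Theta$ with $m_{jk}(z_0)=k$ and $\Re m_{jk}>-\frac12$. Indeed, if $m_{jk}^2$ has no holomorphic square root, then $(z_0,\frac12\pm k)$ lie on the same component, and the splitting of Thm.~\ref{cont} does not exist. Otherwise the graph of $\frac12\pm m_{jk}$ has to belong to $Z_\pm$.
\end{example}

\begin{example}
The Aharonov--Bohm operator on $L^2(\R^2)$,
\[
L_z=-\partial_r^2-\frac1r\partial_r+\frac1{r^2}(-{\rm i}\partial_\phi-z)^2,\qquad z\in\Theta\subset\C,
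\]
has the roots $1\pm(z-k)$, $k\in\mathbb Z$. The two components with a given $k$ are crossing iff $[k-1,k+1]\subset\Re\Theta$, and trapped iff $\Re\Theta\subset\,]k-1,k+1[$. Let $j$ be the number of integers in $\Re\Theta$. By Thm.~\ref{main}, a holomorphic realization exists iff $j\leq2$, and then $N=4-2j$.
\end{example}

\begin{example}
Let $d\geq2$ and $a\in C^\infty(\mathbb S^{d-1})$. The roots of $-\Delta+z\,a(y/|y|)|y|^{-2}$ are $1\pm\sqrt{\lambda+(d-2)^2/4}$, where $\lambda$ runs over the spectrum of $-\Delta_{\mathbb S^{d-1}}+za$. By Cor.~\ref{liouville}, an entire realization exists iff this spectrum is independent of $z$. For real $a\neq0$ this never happens, since the lowest eigenvalue is not bounded from below for $z\in\R$.
\end{example}

\section{Perturbations without an expansion}\label{sec-r}

In this section we prove Thm.~\ref{rough}. We construct a potential for which the realizations with parameters $m$ and $-m$ coincide along a sequence that accumulates everywhere on $\partial\Omega$.

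\subsection{Construction of the potential}

List the points of $\Omega$ with rational coordinates as $a_1,a_2,\dots$, each one infinitely often. For each such point $a$ fix a nearest point $\omega(a)\in\partial\Omega$. Note that $\Re\omega(a)<-\varepsilon/2$. Choose distinct points $-\kappa_n$ on the open segments from $a_n$ to $\omega(a_n)$, with
\[
|\kappa_n+\omega(a_n)|<1/n,\qquad\Re\kappa_n>\varepsilon/2 .
\]
The points $-\kappa_n$ lie in $\Omega$, so $\Re\kappa_n<1$, and they do not accumulate in $\Omega$. Choose numbers $b_n$ with
\begin{equation}\label{bn}
0<b_n\leq(2c_n)^{-n},\qquad c_n:=1+|\kappa_n|+(\Re\kappa_n-\varepsilon/2)^{-1}.
\end{equation}
Then $\sum b_n^2c_n^j<\infty$ for all $j$.

Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $\ell^2$, and let $K$ be the multiplication by $(\kappa_n)$. For $t\geq0$ set
\[
\xi(t):=(b_n\e^{-\kappa_nt})_n\in\ell^2,\qquad B(t):=\int_t^\infty\xi(\tau)\langle\xi(\tau),\cdot\rangle\,d\tau .
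\]
Thus $B_{kn}=\xi_k\xi_n/(\kappa_k+\kappa_n)$. By \eqref{bn}, $\|B\|\leq\sum b_n^2/(2\Re\kappa_n)\leq\frac16$, the operator $K^2B$ is bounded, and all derivatives of $\xi$ and $B$ are bounded. Define
\[
\psi:=(\one+B)^{-1}\xi,\qquad q:=2\langle\psi,\xi\rangle'.
\]
Then $K^2\psi=K^2\xi-K^2B\psi\in\ell^2$. The function $q$ is bounded with all its derivatives, and for every $j$
\begin{equation}\label{decay}
|q(t)|\leq C\sum_nb_n^2c_n^2\e^{-2t\Re\kappa_n}=O(\e^{-\varepsilon t}t^{-j}),\qquad t\to\infty.
\end{equation}
Let $Q(r)$ be $r^{-2}q(-\log r)$ multiplied by a real smooth cutoff, equal to $1$ for $r\leq\frac12$ and to $0$ for $r\geq\frac34$. By \eqref{decay}, $Q$ has the required behaviour at $0$.

If $\Omega$ is symmetric, we add to the set $\{\kappa_n\}$ its complex conjugate and choose equal $b_n$ for conjugate points. Then complex conjugation only permutes the indices, so $Q$ is real.

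\begin{lemma}\label{jost}
For $m\in\Omega\setminus\{-\kappa_n\}$ the function
\[
f_m(t):=\e^{-mt}\Big(1-\sum_n\frac{\psi_n(t)\xi_n(t)}{m+\kappa_n}\Big)
\]
solves $f''=(m^2+q)f$, and $\e^{mt}f_m(t)\to1$ as $t\to\infty$. The function $m\mapsto\e^{mt}f_m$ is meromorphic on $\Omega$ with values in $C^1_{\rm b}([0,\infty[)$. Its poles are simple, and
\begin{equation}\label{residue}
\Res_{m=-\kappa_n}f_m=-b_n^2f_{\kappa_n}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $((m+\kappa_n)^{-1})_n$ is a meromorphic function on $\Omega$ with values in $\ell^\infty$. This gives the meromorphy and the asymptotics.

Put $y:=\e^{-mt}$ and $h_n:=\xi_ny/(m+\kappa_n)$, so that $f_m=y-\langle\psi,h\rangle$. We have
\[
h'=-y\xi,\qquad m^2h=K^2h+y\xi'-y'\xi .
\]
Differentiating twice, we obtain $f_m''-m^2f_m=qy-\langle\psi''-K^2\psi,h\rangle$. Therefore
\begin{equation}\label{error}
f_m''-(m^2+q)f_m=-\langle\rho,h\rangle,\qquad\rho:=\psi''-K^2\psi-q\psi\in\ell^2.
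\end{equation}
For $m=\kappa_k$ we have $b_kh_n=B_{kn}$, and hence $b_kf_{\kappa_k}=\xi_k-(B\psi)_k=\psi_k$. Inserting this in \eqref{error} we get $\rho=-B\rho$. So $\rho=0$, which proves the differential equation. The residue at $-\kappa_n$ equals $-b_n\psi_n=-b_n^2f_{\kappa_n}$.
\end{proof}

\subsection{Continuation to \texorpdfstring{$\Omega$}{Omega}}

The operators \eqref{pert} satisfy the weaker assumption stated in Prop.~\ref{weight}, with the roots $1\pm m$. Hence $L_m^{[1]}$ is holomorphic for $\Re m>0$, and $L_m^{[2]}$ is holomorphic for $|\Re m|<1$. We work in $L^2(]0,\infty[)$, and take $\chi$ supported in $\{r<\frac12\}$ and equal to $1$ near $0$.

For $r<\frac12$ the function $u_m(r):=r^{1/2}f_m(-\log r)$ solves $L_mu_m=0$, and $u_m\sim r^{\frac12+m}$ as $r\to0$. Thus, for $m\in\Omega\setminus\{-\kappa_n\}$,
\begin{equation}\label{member}
\chi u_m\in\Dom L_m^{[\gamma]}\quad\text{iff}\quad1+\Re m>\gamma .
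\end{equation}
Moreover, $(\chi u_m,L_m\chi u_m)$ is meromorphic on $\Omega$ with values in $L^2\oplus L^2$. Define restrictions $H_m^Q$ of $L_m^{\max}$ by
\[
\Dom H_m^Q:=\begin{cases}
\Dom L_m^{[1]},&\Re m>0,\\
\Dom L_m^{[2]}+\C\chi u_m,&m\in\Omega,\ \Re m<1,
\end{cases}
\]
where at $m=-\kappa_n$ we replace $u_m$ by its residue. In the second line the sum is direct, by \eqref{member} and \eqref{residue}. Near $-\kappa_n$ its second summand is spanned by the holomorphic function $(m+\kappa_n)\chi u_m$. So each line defines a holomorphic realization.

Let us check that the two lines agree for $0<\Re m<1$. The second space is contained in the first by \eqref{member}. Conversely, let $u\in\Dom L_m^{[1]}$. By \eqref{solve} with $\gamma=2$, there is $w\in\Dom L_m^{[2]}$ such that $L_m(u-w)=0$ near $0$. Near $0$ the solutions of this equation are spanned by $u_m$ and
\[
u_m(r)\int_r^{r_0}u_m(r')^{-2}\,dr'\sim\frac{r^{\frac12-m}}{2m},
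\]
where $r_0$ is small. The second solution does not belong to $rL^2$ near $0$. Hence $u-w-c\chi u_m$ vanishes near $0$ for some $c$, and so it lies in $\Dom L_m^{[2]}$.

Thus $H_m^Q$ is a holomorphic realization on $\Omega$. For $\Re m>1$ we have $L_m^{\min}=L_m^{\max}$ \cite{DF}, so $H_m^Q$ is the continuation required in Thm.~\ref{rough}.

\subsection{The natural boundary}

Since $L_m=L_{-m}$, the identity \eqref{residue} gives
\begin{equation}\label{coincide}
H^Q_{-\kappa_n}=H^Q_{\kappa_n},\qquad n=1,2,\dots.
\end{equation}
Let $U$ be a disc not contained in $\Omega$, and let $U'$ be a connected component of $U\cap\Omega$. Suppose that the restriction of $H_m^Q$ to $U'$ extends to a holomorphic function $\tilde H_m$ on $U$.

Pick $m_0\in U\cap\partial U'$. Then $m_0\in\partial\Omega$, so there is a disc $U_0\subset U\cap\{\Re m<0\}$ centered at $m_0$. Choose a rational point $a\in U'$ so close to $m_0$ that the closed disc with center $a$ and radius $|a-\omega(a)|$ lies in $U_0$. The interior of this disc lies in $U'$. Hence a subsequence of $(-\kappa_n)$ lies in $U'\cap U_0$ and converges to $\omega(a)\in U_0$.

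Both $\tilde H_m$ and $H^Q_{-m}$ are holomorphic on $U_0$. By \eqref{coincide} and Prop.~\ref{incl} they coincide there. But for $m\in U'\cap U_0$ different from all $-\kappa_n$, the function $\chi u_m$ belongs to $\Dom H_m^Q$, and by \eqref{member} it does not belong to $\Dom H_{-m}^Q=\Dom L_m^{[1]}$. This contradiction ends the proof of Thm.~\ref{rough}.\qed

\begin{remark}
Take $\Omega=\{\Re m>-\delta\}$ with $\varepsilon/2<\delta<1$. Then every point of the line $\Re m=-\delta$ is singular, so there is no meromorphic continuation either. On $\{\Re m>-1\}$ no indicial root crosses the critical strip, and yet there is no holomorphic realization. Thus Thm.~\ref{main} becomes false if the factor $x^\mu$ in the remainder in \eqref{expan} is replaced by any smaller power, already for $\mu=2$.
\end{remark}

\end{document}
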